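# Structure and Endpoints of Stochastic State Reduction with an Arbitrary Hamiltonian

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Adler and Horwitz proved that Hughston's stochastic Schrödinger equation, and its extension to several commuting collapse operators, reduces the state with the Born probabilities, provided the collapse operators commute with the Hamiltonian. We remove this proviso and determine the endpoint of reduction for every Hamiltonian in finite dimensions. A quadratic identity forces the Lie algebra of the process to act, in each irreducible sector, through a short list of minuscule representations. The state collapses with the Born probabilities onto classes of sectors, which we determine completely. Two sectors remain superposed forever if and only if, factor by independent factor, they are unitarily equivalent, antiunitarily equivalent, or the two parity sectors of one free Majorana system. A sector fails to purify if and only if one of its factors has a Kramers degeneracy or at least three unpaired Majorana modes.

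## I. INTRODUCTION

Many models of state vector reduction, and of continuous measurement, are based on the norm-preserving equation [1]

$$
d|z\rangle=\Big[-iH-\tfrac12\sum_{j=1}^m[A_j-(A_j)]^2\Big]|z\rangle\,dt+\sum_{j=1}^m[A_j-(A_j)]\,|z\rangle\,dW^j_t . \tag{1}
$$

Here $(F)$ is the quantum expectation of $F$, and the $W^j$ are independent Wiener processes. The collapse operators $A_j$ are self-adjoint, commute with one another, and include the strength parameter. Hughston's equation [2] is the case of one operator proportional to $H$. Adler and Horwitz [3] proved that when the $A_j$ commute with $H$, the state collapses to a joint eigenstate with the Born probabilities. For general $H$, they noted that the proof requires dropping the term $-iH$. Later work on the commuting case supplied the Lüders rule, closed-form solutions, and exponential rates [4].

For the noncommuting case there is an abstract theory. A mixed state purifies unless there are "dark" subspaces, on which every possible evolution operator is a multiple of an isometry [5–7]. Benoist, Greggio, and Pellegrini [8] proved, in discrete time, that the state selects with the Born probabilities a class of invariant subspaces, two subspaces being in one class when their measurement records have the same law. These criteria do not say which systems have dark subspaces, or which pairs of systems have the same law. Schmolke [9] has proposed a general description in which incomplete collapse is traced to unitary equivalence or to the absence of back-action.

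In this paper we answer both questions for Eq. (1), with arbitrary $H$ and no approximations. In Sec. II we derive an identity for the weights of the Lie algebra of the process, and show that each irreducible sector is a product of independent factors. In Sec. III we prove that the state collapses onto a Weyl orbit of weights, with the Born probabilities, and that no further conserved quantity becomes sharp. The possible factors are listed in Sec. IV. The principal result, in Sec. V, is a complete classification of the pairs of sectors that reduction cannot separate, and of the sectors that it cannot purify. Examples and the relation to earlier work are given in Sec. VI, and the scope of the result is discussed in Sec. VII.

## II. THE LIE ALGEBRA OF THE PROCESS AND A WEIGHT IDENTITY

We work in a Hilbert space of finite dimension $N$. To include mixed states, we write $(F)={\rm Tr}\,\rho F$ and use the density matrix form of Eq. (1),

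$$
d\rho=-i[H,\rho]dt-\tfrac12\sum_j[A_j,[A_j,\rho]]dt+\sum_j\{\rho,A_j-(A_j)\}dW_t^j . \tag{2}
$$

An operator is called *conserved* if it commutes with $H$ and all the $A_j$. A *sector* is a minimal nonzero subspace invariant under $H$ and the $A_j$. The Hilbert space is an orthogonal sum of sectors.

Let

$$
Q=\sum_jA_j^2 , \tag{3}
$$

and let $\mathfrak g$ be the real Lie algebra generated by $iH$, the $A_j$, $Q$, and $1$. It is closed under the adjoint, so $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with $\mathfrak k$ anti-self-adjoint and $\mathfrak p$ self-adjoint. Choose a maximal commuting subspace $\mathfrak a\subset\mathfrak p$ containing the $A_j$ and $Q$. The joint eigenvalues of $\mathfrak a$ are real linear functions $\mu$ on $\mathfrak a$, called (restricted) *weights*, and we write $P_\mu$ for their eigenprojectors. The nonzero weights of the adjoint action on $\mathfrak g$ are the *roots*. Let $K$ be the closure of the unitary group generated by $e^{\mathfrak k}$. It preserves each sector, commutes with each conserved operator, and maps $\mathfrak p$ to itself by conjugation.

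We shall use three standard facts [10].

(a) The algebra $\mathfrak g$ is the direct sum of its center and of simple ideals $\mathfrak g_\ell$, each closed under the adjoint, and $\mathfrak a$ splits accordingly. We write $Z^{(\ell)}$ for the component of $Z$ in $\mathfrak g_\ell$.

(b) Every element of the group generated by $e^{\mathfrak g}$ has polar decomposition $Ue^X$ with $U\in K$ and $X\in\mathfrak p$. Every element of $\mathfrak p$ is conjugate under $K$ to an element of $\mathfrak a$.

(c) To each root $\alpha$ there belongs an $\mathfrak{sl}(2,\mathbb R)$ subalgebra, with raising and lowering operators of weights $\pm\alpha$ and Cartan element $h_\alpha\in\mathfrak a$, where $\alpha(h_\alpha)=2$. The reflections $\mu\mapsto\mu-\mu(h_\alpha)\alpha$ are implemented by elements of $K$, and generate the Weyl group. The roots of a noncompact $\mathfrak g_\ell$ form an irreducible root system, so the Weyl orbit of any one of them spans the dual of $\mathfrak a\cap\mathfrak g_\ell$.

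Since both $Q$ and the $A_j$ lie in $\mathfrak a$, every weight obeys

$$
\mu(Q)=\sum_j\mu(A_j)^2 . \tag{4}
$$

Thus the weights lie on a paraboloid. This is the identity on which the classification rests.

We first note that for each $\ell$ some $A_j^{(\ell)}$ is nonzero. Otherwise the $A_j$, and hence $Q$, would commute with $\mathfrak g_\ell$, so that $Q^{(\ell)}=0$. The simple algebra $\mathfrak g_\ell$ would then be generated by the one element $(iH)^{(\ell)}$, which is impossible. In particular every $\mathfrak g_\ell$ is noncompact, and by (c) every root has a Weyl conjugate $\alpha$ with $\sum_j\alpha(A_j)^2>0$.

Take such an $\alpha$, and suppose that some weight has $\mu(h_\alpha)\ge2$. By the representation theory of $\mathfrak{sl}(2)$, both $\mu-\alpha$ and $\mu-2\alpha$ are then weights. Equation (4) implies that

$$
f(s)=\sum_j[\mu(A_j)-s\alpha(A_j)]^2-\mu(Q)+s\alpha(Q) \tag{5a}
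$$

vanishes at $s=0,1,2$. This is impossible for a quadratic with positive leading coefficient. The same holds for $-\alpha$, and the set of weights is Weyl invariant. Therefore

$$
\mu(h_\alpha)\in\{-1,0,1\}\qquad\text{for every weight }\mu\text{ and every root }\alpha . \tag{5b}
$$

Weights with this property are called *minuscule*.

If $\mu$ and $\mu+\alpha$ are both weights, Eq. (5b) gives $\mu(h_\alpha)=-1$, so that $\mu+\alpha$ is the reflection of $\mu$. For each Weyl orbit $C$ of weights, the range of

$$
\Pi_C=\sum_{\mu\in C}P_\mu \tag{6}
$$

is therefore invariant under $\mathfrak g$, and $\Pi_C$ is conserved. It follows that the weights of a sector $V$ form a single orbit $C$, which we call the *class* of $V$. Since $K$ implements the Weyl group, these weights have a common multiplicity in $V$, denoted by $r(V)$.

Let us next factorize a sector. The center of $\mathfrak g$ acts on $V$ by scalars. The ideals that act nontrivially generate commuting self-adjoint algebras, which together contain all operators on $V$. Hence $V=\bigotimes_\ell V_\ell$, with $\mathfrak g_\ell$ acting irreducibly, and by traceless operators, on $V_\ell$. On $V$ we have

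$$
A_j=c_j+\sum_\ell A_j^{(\ell)},\qquad Q=c+\sum_\ell Q^{(\ell)} , \tag{7a}
$$

with real constants $c_j$ and $c$. Comparing the terms of Eq. (3) that act on two factors, we find

$$
\sum_jA_j^{(\ell)}\otimes A_j^{(\ell')}=0,\qquad \ell\ne\ell' . \tag{7b}
$$

Let $E_\ell\subset\mathbb R^m$ consist of the vectors with components $\lambda(A_j^{(\ell)})$, where $\lambda$ runs over the real linear functions on $\mathfrak g_\ell$. By Eq. (7b), these nonzero subspaces are mutually orthogonal. A common orthogonal rotation of the $A_j$ and the $W^j$ leaves Eq. (1) unchanged, and we choose one adapted to the $E_\ell$. After this rotation each $A_j$ acts on only one factor.

We say that a sector is a *product of independent factors* if $V=\bigotimes V_\ell$, $H=\sum H_\ell$ with $H_\ell$ acting on $V_\ell$, and, after a rotation, the $A_j$ split into groups that each act on one factor. A single factor is allowed, and a one-dimensional sector counts as its own factor. We have just constructed such a decomposition for every sector, and we call it the *canonical* one.

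## III. COLLAPSE AND ITS PROBABILITIES

We use the linear form of the evolution [11]. Let the $Y^j$ be independent Wiener processes under a reference measure with expectation $E_0$. Define $S_t$ by $S_0=1$ and

$$
dS=(-iH-\tfrac12Q)S\,dt+\sum_jA_jS\,dY^j=(-iH-Q)S\,dt+\sum_jA_jS\circ dY^j . \tag{8a}
$$

The second, Stratonovich, form shows that $S_t$ stays in the group generated by $e^{\mathfrak g}$. By (b), $S_t=U_te^{X_t}$ with $U_t\in K$ and $X_t\in\mathfrak p$. For a fixed operator $X$, the Itô rules give

$$
d(S^\dagger XS)=S^\dagger(\mathcal LX)S\,dt+\sum_jS^\dagger(J_jX)S\,dY^j , \tag{8b}
$$

$$
\mathcal LX=i[H,X]-\tfrac12\sum_j[A_j,[A_j,X]],\qquad J_jX=\{A_j,X\} . \tag{8c}
$$

In particular, $S_t^\dagger S_t$ is a martingale. Let $\mathbb P_{\rho_0}$ be the measure with density ${\rm Tr}\,\rho_0S_t^\dagger S_t$ on paths up to time $t$. Under this measure

$$
\rho_t=\frac{S_t\rho_0S_t^\dagger}{{\rm Tr}\,\rho_0S_t^\dagger S_t} \tag{8d}
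$$

solves Eq. (2), with $dW^j=dY^j-2(A_j)dt$. We call $Y$ the *record*. Given the record up to time $t$, its later increments have the law $\mathbb P_{\rho_t}$.

We begin with an algebraic step. Let $\mathcal O$ be the smallest real space of self-adjoint operators that contains $1$ and is invariant under $\mathcal L$ and the $J_j$. We shall show that

$$
\mathfrak p\subset\mathcal O . \tag{9}
$$

Put $T_ZX=Z^\dagger X+XZ$. Since $[T_Z,T_{Z'}]=T_{[Z',Z]}$, the operators $Z$ with $T_Z\mathcal O\subset\mathcal O$ form a real Lie algebra $\mathfrak n$. It contains $1$ and the $A_j$. It also contains $B=-iH-Q$, because $T_B=\mathcal L-\frac12\sum_jJ_j^2$.

The maps ${\rm ad}\,A_j$ commute and are diagonalizable with real eigenvalues, so the projection onto their common kernel is a real polynomial in them. Hence $\mathfrak n$ contains $B_0=-iH_0-Q$, where $H_0$ is the part of $H$ that is block diagonal in the joint eigenspaces of the $A_j$. Now $H_0$ commutes with $Q$. With respect to the trace inner product, $T_{B_0}$ is thus a normal operator, with antisymmetric part $T_{-iH_0}$ and symmetric part $-T_Q$.

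An invariant subspace of a normal operator is also invariant under its transpose. Therefore $Q\in\mathfrak n$, then $iH\in\mathfrak n$, and so $\mathfrak g\subset\mathfrak n$. Since $T_X1=2X$ for $X\in\mathfrak p$, Eq. (9) follows.

We now use a martingale introduced in this setting in Ref. [6]. Let $\mathbb P$ and $E$ refer to the initial state $1/N$, and define

$$
M_t=\frac{S_t^\dagger S_t}{{\rm Tr}\,S_t^\dagger S_t},\qquad \omega_t=\frac{S_tS_t^\dagger}{{\rm Tr}\,S_t^\dagger S_t}=U_tM_tU_t^\dagger . \tag{10a}
$$

Under $\mathbb P$, $M_t$ is a bounded martingale, and so it has a limit $M_\infty$ almost surely and in the mean. The density of $\mathbb P_{\rho_0}$ relative to $\mathbb P$ is $N\,{\rm Tr}\,\rho_0M_t$ up to time $t$, and hence $N\,{\rm Tr}\,\rho_0M_\infty$ on the whole record.

Conditioning on the record up to time $n$, and using the trace norm, we get

$$
E\|M_{n+1}-M_n\|=E[\phi(\omega_n)],\qquad
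\phi(\omega)=E_0\big\|\omega^{1/2}\big[S_1^\dagger S_1-{\rm Tr}\,\omega S_1^\dagger S_1\big]\omega^{1/2}\big\| . \tag{10b}
$$

The left side tends to zero, so $\phi(\omega_n)\to0$ almost surely along a subsequence. Since $\phi$ is continuous, every limit point $\omega$ of this subsequence obeys $\phi(\omega)=0$.

Fix a state with $\phi(\omega)=0$. Let $\mathcal N$ be the space of self-adjoint operators whose compression to the range of $\omega$ is a scalar. Then $S_1^\dagger S_1\in\mathcal N$ almost surely, and by the martingale property $S_s^\dagger S_s\in\mathcal N$ for all $s\le1$. Whenever $S_s^\dagger XS_s$ stays in $\mathcal N$, so do its drift and diffusion coefficients. By Eq. (8b), this property passes from $X$ to $\mathcal LX$ and $J_jX$. It therefore holds for all $X\in\mathcal O$. Setting $s=0$ and using Eq. (9), we obtain $\mathfrak p\subset\mathcal N$.

On the other hand, (b) shows that each $\omega_n$ has the form $k\big(\sum_\mu w_\mu P_\mu\big)k^\dagger$ with $k\in K$. By compactness, so does the limit point $\omega$. Every element of $k\mathfrak ak^\dagger\subset\mathfrak p$ must compress to a scalar on its range, so exactly one $w_\mu$ is nonzero. Since $M_n=U_n^\dagger\omega_nU_n$, we conclude that almost surely

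$$
M_\infty=\frac{\Pi}{{\rm Tr}\,\Pi},\qquad \Pi=kP_\mu k^\dagger , \tag{11}
$$

for some random $k\in K$ and weight $\mu$. If $\mu\in C$, then $\Pi\le\Pi_C$, and we say that the class $C$ is *selected*.

To show that collapse goes no further, we need one more property of $\Pi$. For each fixed nonzero $\psi$ in the range of $\Pi_C$,

$$
\mathbb P(C\text{ is selected and }\Pi\psi=0)=0 . \tag{12}
$$

We adapt a maximum argument of Furstenberg [12]. Since $\Pi$ preserves sectors, we may take $\psi$ in a single sector $V$. For a subspace $D\subset V$, let $\Omega_D$ be the event $0\ne\Pi V\subset D$. The event in Eq. (12) is $\Omega_D$ with $D=V\cap\psi^\perp$.

Suppose that $\mathbb P(\Omega_D)>0$ for some proper subspace, and consider the subspaces of the least dimension for which this happens. Distinct subspaces of that dimension give almost surely disjoint events. The numbers

$$
b(D)=\max_{\rho_0}\mathbb P_{\rho_0}(\Omega_D)\le N\,\mathbb P(\Omega_D) \tag{13a}
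$$

therefore have sum at most $N$. They attain a positive maximum on a finite set of subspaces. Choose $D$ and $\rho_0$ attaining this maximum.

If $M'_\infty$ is computed from the increments of the record after time $t$, then $M_\infty$ is proportional to $S_t^\dagger M'_\infty S_t$. With $D_t=(S_t^\dagger)^{-1}D$, this gives

$$
b(D)=E_{\rho_0}\big[\mathbb P_{\rho_t}(\Omega_{D_t})\big]\le E_{\rho_0}[b(D_t)] . \tag{13b}
$$

So $D_t$ lies almost surely in the finite maximizing set at all rational times. By continuity, $D_t=D$ for all $t$. This holds under the reference measure too, since the two measures are equivalent up to each finite time. The diffusion and drift coefficients of $S_t^\dagger$ at $t=0$ then show that $D$ is invariant under the $A_j$ and $iH-\frac12Q$, and hence under $H$. This contradicts the minimality of $V$ and proves Eq. (12).

We can now read off the following properties, valid for every $H$ and every initial state.

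**(i) Endpoint.** Equation (8d) can be written $U_t^\dagger\rho_tU_t=M_t^{1/2}\rho_0M_t^{1/2}/{\rm Tr}\,\rho_0M_t$. Under $\mathbb P_{\rho_0}$ we have ${\rm Tr}\,\rho_0\Pi>0$ almost surely, and so

$$
U_t^\dagger\rho_tU_t\longrightarrow\frac{\Pi\rho_0\Pi}{{\rm Tr}\,\rho_0\Pi} . \tag{14a}
$$

**(ii) Collapse probabilities.** Since $\Pi_C$ is conserved, $(\Pi_C)$ is a bounded martingale. By Eq. (14a) it tends to 1 if $C$ is selected, and to 0 otherwise. As in Ref. [3], it follows that

$$
\mathbb P_{\rho_0}(C\text{ is selected})={\rm Tr}\,\rho_0\Pi_C . \tag{14b}
$$

**(iii) No further collapse.** A conserved projector $P$ commutes with $U_t$ and $\Pi$, so $(P)$ tends to ${\rm Tr}\,\Pi P\rho_0P/{\rm Tr}\,\rho_0\Pi$. By Eq. (12), when $C$ is selected this limit is almost surely positive whenever ${\rm Tr}\,\rho_0\Pi_CP>0$. Thus no initially populated sector of the selected class dies out. A conserved observable becomes sharp for every initial state if and only if it is a linear combination of the $\Pi_C$.

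**(iv) Purification.** For a system consisting of one sector $V$, the limit in Eq. (14a) has rank at most $r(V)$, with equality when $\rho_0$ is invertible. Hence every initial state purifies if and only if $r(V)=1$.

**(v) Law of the record.** Start in the maximally mixed state of a sector of class $C$. The density of the record is then $|C|^{-1}\sum_{\mu\in C}e^{2\mu(X_t')}$, where $X'_t\in\mathfrak a$ is conjugate under $K$ to $X_t$. Sectors of one class therefore give the same law. By (ii), sectors of different classes give mutually singular laws.

## IV. CLASSIFICATION OF THE INDEPENDENT FACTORS

Let us now find the possible pairs $(\mathfrak g_\ell,V_\ell)$. Extend $\mathfrak a$ to a Cartan subalgebra of $\mathfrak g$ and complexify. The ordinary weights of this Cartan subalgebra also obey Eq. (4). Some $A_j$ has a nonzero component in each simple ideal of $\mathfrak g_\ell\otimes\mathbb C$, since if there are two ideals they are exchanged by conjugation. The argument of Eqs. (5a, b) therefore applies again, and each such ideal acts trivially or by a minuscule representation.

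The minuscule representations of the complex simple algebras are the following [13]:

- the exterior powers of the defining representation, for type $A$;
- the spinor, for type $B$;
- the defining representation, for type $C$;
- the vector and the half-spinors, for type $D$;
- the two 27-dimensional representations of $E_6$, and the 56-dimensional representation of $E_7$.

All their weights have multiplicity one. We must impose, in addition, Eq. (5b) on the restricted weights, which form one nonzero Weyl orbit. We go through the real simple Lie algebras, using their restricted root systems as tabulated in Ref. [10].

Suppose that $\mathfrak g_\ell$ is a complex algebra regarded as real. Then $V_\ell$ is the tensor product of a holomorphic and an antiholomorphic representation, and its highest restricted weight is the sum of their highest weights. If both were nonzero, the sum would take a value at least 2 on the highest coroot. So only one is present, and $r(V_\ell)=1$. If $\mathfrak g_\ell$ is a split real form, the restricted and ordinary weights coincide, and again $r(V_\ell)=1$.

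A restricted root system of type $F_4$ has no nonzero minuscule weight. Neither does one of type $BC$. Indeed, if $\alpha$ and $2\alpha$ are roots, then $\mu(h_\alpha)=2\mu(h_{2\alpha})$ is even and so vanishes, and these $h_\alpha$ span. This excludes $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ with $p\ne q$, $\mathfrak{so}^*(2n)$ with $n$ odd, and the exceptional forms EII, EIII, and EVI. The remaining cases are as follows.

1. For $\mathfrak{su}(n,n)$, the defining representation has weights $\pm e_a$, each occurring once. For $2\le k\le2n-2$, the $k$th exterior power has a weight $e_1+e_2+\sum_{a\ge3}n_ae_a$. This takes the value 2 on $h_{e_1+e_2}$. Only the defining representation and its conjugate survive.

2. For $\mathfrak{sl}(n,\mathbb H)$, the representation $\mathbb C^{2n}$ has weights $e_1,\dots,e_n$, each occurring twice. For $2\le k\le2n-2$, the $k$th exterior power has a weight $2e_1+\sum_{a\ge3}n_ae_a$. This takes the value 2 on $h_{e_1-e_2}$. Only $\mathbb C^{2n}$ and its dual survive.

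3. For $\mathfrak{sp}(n,n)$ and $\mathfrak{so}^*(4n)$, the representation $\mathbb C^{4n}$ has weights $\pm e_a$, each occurring twice. The half-spinors of $\mathfrak{so}^*(4n)$ have ordinary weights $\frac12\sum_b\pm\epsilon_b$, where $\epsilon_{2a-1}$ and $\epsilon_{2a}$ both restrict to $e_a$. For $n\ge3$, each half-spinor has a weight whose first four signs are positive, and is excluded as in case 1. The case $\mathfrak{so}^*(8)\cong\mathfrak{so}(6,2)$ falls under case 4.

4. For $\mathfrak{so}(p,q)$ with $p\ge q+2$, the vector representation has a zero weight and is excluded. The spinor or half-spinor has dimension $2^{\lfloor(p+q-1)/2\rfloor}$, shared equally among the $2^q$ weights $\frac12\sum_b\pm e_b$.

5. For EIV, the 27-dimensional representation on Hermitian octonionic $3\times3$ matrices has weights $2e_a$ and $e_a+e_b$ $(a\neq b)$, with $e_1+e_2+e_3=0$. These have different lengths, so it and its dual are excluded. For EVII, the restricted root system is $C_3$, whose only nonzero minuscule orbit has six elements. Since 6 does not divide 56, this case is excluded too.

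We assign the coincidences $\mathfrak{su}(2,2)\cong\mathfrak{so}(4,2)$, $\mathfrak{sl}(2,\mathbb H)\cong\mathfrak{so}(5,1)$, and $\mathfrak{sp}(1,1)\cong\mathfrak{so}(4,1)$ to case 4. Every canonical factor of dimension greater than one then appears in the following table, and $r(V)=\prod_\ell r(V_\ell)$.

| $\mathfrak g_\ell$ | $V_\ell$ | $r(V_\ell)$ |
|---|---|---|
| complex | minuscule, holomorphic or antiholomorphic | 1 |
| split real | minuscule | 1 |
| $\mathfrak{su}(n,n)$, $n\ge3$ | $\mathbb C^{2n}$ or its conjugate | 1 |
| $\mathfrak{sl}(n,\mathbb H)$, $n\ge3$ | $\mathbb C^{2n}$ or its dual | 2 |
| $\mathfrak{sp}(n,n)$, $n\ge2$ | $\mathbb C^{4n}$ | 2 |
| $\mathfrak{so}^*(4n)$, $n\ge3$ | $\mathbb C^{4n}$ | 2 |
| $\mathfrak{so}(p,q)$, $p\ge q+2$, $q\geq1$, $p+q\ge5$ | spinor or half-spinor | $2^{\lfloor(p-q-1)/2\rfloor}$ |

## V. SECTORS THAT DO NOT SEPARATE AND SECTORS THAT DO NOT PURIFY

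We now translate the table into conditions on $H$ and the $A_j$. Additive constants in Hamiltonians are ignored throughout.

An irreducible representation of $\mathfrak g_\ell$ has, up to scale, only one inner product compatible with the adjoint. A linear or antilinear equivalence between two of them can therefore be taken unitary or antiunitary. An antiunitary map that intertwines $iH$ reverses the sign of $H$.

The fourth, fifth, and sixth rows of the table are quaternionic representations. In these cases there is an antiunitary operator $\Theta$ on $V_\ell$ with

$$
\Theta^2=-1,\qquad\Theta A_j\Theta^{-1}=A_j,\qquad\Theta H_\ell\Theta^{-1}=-H_\ell , \tag{15}
$$

for all the $A_j$ acting on that factor. We call any factor admitting such a $\Theta$ a *Kramers factor*.

For the last row, introduce anticommuting self-adjoint operators $\gamma_1,\dots,\gamma_p,\eta_1,\dots,\eta_q$, each with square 1. The factor is an irreducible representation of their even polynomials. There is one such representation if $p+q$ is odd. If $p+q$ is even there are two, distinguished by fermion parity.

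The anti-self-adjoint part of $\mathfrak{so}(p,q)$ is spanned by the bilinears $\gamma_a\gamma_{a'}$ and $\eta_b\eta_{b'}$, and the self-adjoint part by the $i\gamma_a\eta_b$. Cartan decompositions and maximal commuting subspaces are unique up to conjugacy [10]. We may therefore take $\mathfrak a\cap\mathfrak g_\ell$ to be spanned by $s_b=i\gamma_b\eta_b$, for $1\le b\le q$. Thus, with real coefficients,

$$
H_\ell=i\sum_{a<a'}h_{aa'}\gamma_a\gamma_{a'}+i\sum_{b<b'}\tilde h_{bb'}\eta_b\eta_{b'},\qquad A_j=c_j+\sum_{b=1}^qu_{jb}s_b . \tag{16a}
$$

The even operator $\gamma_b\gamma_p$ reverses $s_b$ and no other $s_{b'}$. Hence all $2^q$ sign patterns of the $s_b$ occur, with equal multiplicity, in either parity. Since $Q$ must be affine in the $s_b$, we also have

$$
\sum_ju_{jb}u_{jb'}=0,\qquad b\ne b' . \tag{16b}
$$

We call any factor obeying Eqs. (16a, b), with $p\ge q+2$ and $q\ge1$, a *Majorana factor*. It has $p-q$ *unpaired modes*.

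The principal result consists of the next two statements.

**(vi) Separation of sectors.** *Two sectors $V$ and $V'$ belong to the same class, and so are never separated by Eq. (1), if and only if the following holds. They are products of independent factors, with the same rotation and grouping of the $A_j$, and each pair $V_\ell,V'_\ell$ is related in one of three ways:*

- *(U) a unitary map takes $A_j$ to $A_j'$ and $H_\ell$ to $H'_\ell$;*
- *(A) an antiunitary map takes $A_j$ to $A_j'$ and $H_\ell$ to $-H'_\ell$;*
- *(M) they are Majorana factors with the same coefficients in Eq. (16a) and opposite fermion parity.*

**(vii) Purification.** *A sector fails to purify if and only if it can be written as a product of independent factors, one of which is a Kramers factor or a Majorana factor with at least three unpaired modes.*

To prove necessity in (vi), suppose that $V$ and $V'$ have the same weights. An ideal acts trivially on a sector exactly when the weights vanish on its intersection with $\mathfrak a$, so the same ideals act on both. The subspaces $E_\ell$ are then the same, and we can use the same rotation. The constants $c_j$ agree because they are values of the weights on the center. Hence the canonical factors $V_\ell$ and $V'_\ell$ are two representations in the table, of the same algebra and with the same restricted weights. We compare them row by row.

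- For a complex algebra, the weights determine the representation up to complex conjugation, giving (U) or (A).
- For a split algebra, they determine it uniquely, giving (U).
- For $\mathfrak{su}(n,n)$, the two possibilities are complex conjugates, giving (U) or (A).
- For $\mathfrak{sl}(n,\mathbb H)$ with $n\ge3$, the sets $\{e_a\}$ and $\{-e_a\}$ differ, giving (U).
- The next two rows contain one representation each, giving (U).
- The last row gives (U) or (M).

One-dimensional sectors of the same class are related by (U). Necessity in (vii) is read directly from the last column of the table.

To prove sufficiency in (vi), we attach to each $\ell$ a real Lie algebra of pairs $(Z_\ell,Z_\ell')$ of operators on $V_\ell$ and $V'_\ell$. In cases (U) and (A), it consists of all pairs that correspond under the given map. In case (M), it consists of pairs given by the same real combination of $1$, $\gamma_a\gamma_{a'}$, $\eta_b\eta_{b'}$, and $i\gamma_a\eta_b$. Each of these algebras is closed under the adjoint. It contains $iH_\ell$, the $A_j$ of that factor, and the sum of their squares; in case (M) the last assertion uses Eq. (16b).

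The two members of a self-adjoint pair have the same spectrum. This is clear for (U) and (A). For (M), a singular value decomposition brings the operator to the form $x_0+\sum_bx_bs_b$, with new Majorana generators. Its eigenvalues are $x_0+\sum_b\pm x_b$ in either parity.

Now every element of $\mathfrak g$ acts on $V$ and $V'$ as a sum of such pairs, up to imaginary constants. Taking self-adjoint parts, we see that every $X\in\mathfrak a$ has the same spectrum on $V$ and $V'$. Choosing $X$ so that distinct weights take distinct values on it, we conclude that the weights coincide.

Sufficiency in (vii) follows in the same way. On a Kramers factor, the self-adjoint operators commuting with $\Theta$ have eigenvalues of even multiplicity. On a Majorana factor, the eigenvalues of $x_0+\sum_bx_bs_b$ have multiplicities divisible by $2^{\lfloor(p-q-1)/2\rfloor}$, which is even when $p-q\ge3$. In either case every $X\in\mathfrak a$ has only degenerate eigenvalues on $V$, so $r(V)>1$. This completes the proof.

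Two consequences are worth recording.

**(viii) One collapse operator.** If $m=1$, each sector has one canonical factor, since the $E_\ell$ are nonzero and orthogonal. In a Majorana factor, Eq. (16b) then allows only one nonzero $u_{1b}$, so $A$ has two eigenvalues. Suppose therefore that $A$ has at least three distinct eigenvalues on $V$. Then $V$ purifies unless Eq. (15) holds, in which case $r(V)=2$. Another sector is in the class of $V$ exactly when it is related to $V$ by (U) or (A).

**(ix) What the record determines.** Apply (v) and (vi) to the direct sum of two irreducible systems, each started in its maximally mixed state. Their records have the same law if the systems are related as in (vi), and mutually singular laws otherwise. In particular, the law of the record determines the dimension of an irreducible system.

## VI. EXAMPLES AND RELATION TO EARLIER WORK

When the $A_j$ commute with $H$, the algebra $\mathfrak g$ is abelian, the sectors are one-dimensional, and the $\Pi_C$ are the joint eigenprojectors of the $A_j$. Equations (14a, b) then give the Adler–Horwitz theorem together with the Lüders rule. The following examples show that each of the further possibilities in (vi) and (vii) occurs.

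First take two qubit sectors with $A=\sigma_z$ and $H_\pm=\sigma_x\pm\varepsilon\sigma_z$, where $\varepsilon\ne0$. They are not unitarily equivalent, because ${\rm Tr}\,AH_\pm$ differ. Complex conjugation followed by $\sigma_z$ relates them by (A). Each purifies, but a superposition of the two never collapses.

Next take a spin-$\frac12$ particle on a chain of $n\ge3$ sites, with $A$ its position and

$$
H=\sum_{x=1}^{n-1}\big(|x\rangle\langle x+1|+|x+1\rangle\langle x|\big)\otimes\sigma_x+|1\rangle\langle1|\otimes\sigma_y+|2\rangle\langle2|\otimes\sigma_z . \tag{17}
$$

The functions of $A$ isolate the separate terms of $H$, and these generate all operators, so there is one sector. The usual antiunitary spin reversal obeys Eq. (15). By (viii), $r=2$.

Finally take $q=1$ and

$$
A=i\gamma_1\eta,\qquad H=i\sum_{a=1}^{p-1}t_a\gamma_a\gamma_{a+1},\qquad t_a\ne0 . \tag{18}
$$

The operator $A$ anticommutes only with the first term of $H$. The real associative algebra generated by $A$ and $iH$ therefore contains $\gamma_1\gamma_2$. Conjugating $iH$ successively by the terms already found shows that it contains every $\gamma_a\gamma_{a+1}$. Hence the irreducible representations of the even polynomials are sectors. They have $r\ge2^{\lfloor p/2\rfloor-1}$, so the residual entropy of an irreducible system can be arbitrarily large.

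For $p=5$ the same real algebra contains the parity $\Gamma=i\gamma_1\eta\,\gamma_2\gamma_3\gamma_4\gamma_5$, which equals $\pm1$ on the two sectors. A map of type (U) or (A) would intertwine $A$ and $iH$, and so preserve $\Gamma$. No such map exists, yet by (M) the parity never collapses. This example and the first have back-action and unitarily inequivalent sectors. They therefore lie outside the two mechanisms of incomplete collapse listed in the overview of Ref. [9].

The closest earlier results are those of Refs. [6–8]. The martingale $M_t$, the concentration on dark subspaces, and the Born rule for classes defined through the law of the record are due to those authors and to Ref. [5]. What is added here is Eq. (5b), the resulting description of the classes by weights, and the classification in Secs. IV and V.

Several other ideas have precedents. Restricted weights are a standard tool for products of random matrices [14]. Serre [15] used minuscule weights to classify groups containing a cocharacter with two weights. Jackson and Caves [16] studied Lie groups generated by measurement operators. Symmetry classes of monitored fermions, and parity hidden in unpaired Majorana modes, are discussed in Ref. [17] for systems assumed to be free. Here the free fermion form is a conclusion, reached from an arbitrary Hamiltonian. Guţă and Kiukas [18] showed that the full quantum output of a primitive Markov chain determines it up to unitary equivalence and a phase. Item (ix) gives the corresponding answer when only the classical record of Eq. (1) is available.

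## VII. HOW FAR DOES THE CLASSIFICATION EXTEND?

We have assumed finite dimension, self-adjoint and mutually commuting $A_j$, and no additional unmonitored decoherence. Mutual commutativity is essential to Eq. (5b). If the $A_j$ are the three components of a spin and $H=0$, then $Q$ is a scalar and every spin occurs, minuscule or not. We have made no claim about that more general problem, about infinite dimensions, or about rates of convergence.

Within the class of Eq. (1), the answer is complete. With the Hamiltonian term kept exactly, the state collapses with the Born probabilities onto the projectors $\Pi_C$. Apart from unitary equivalence, the only obstacles to separating sectors are antiunitary equivalence and fermion parity in a free Majorana factor. Within a sector, the only obstacles to purification are Kramers degeneracy and unpaired Majorana modes.
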